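\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbf D}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The integral cohomology rings of symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

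\begin{abstract}
Tolman and Weitsman showed that the kernel of the rational Kirwan map of a torus action is generated by the classes which vanish over half-spaces. We prove this over the integers whenever the stabilizers on the zero level are cyclic, with no condition on torsion or on the other stabilizers. We show that it can fail for the stabilizer $(\Z/p)^2$. For free quotients we extend the presentation to a resolution. We also find the integral kernel for every compact group, under the corresponding hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a torus $T$ of rank $r$ acts on a compact symplectic manifold $M$ with moment map $\phi:M\to\ft^*$. Write $F$ for the fixed point set, $Z$ for $\phi^{-1}(0)$, and $\kappa:H_T^*(M)\to H_T^*(Z)$ for restriction. When $0$ is a regular value, $H_T^*(Z)$ is the cohomology of the orbifold $Z/T$, and $\kappa$ is the Kirwan map. For $\xi\in\ft$, let $\phi^\xi$ be the corresponding component of $\phi$, and put
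$$M_\xi=\{\phi^\xi\le 0\},\qquad
K_\xi=\ker\big(H_T^*(M)\to H_T^*(M_\xi)\big),\qquad
K=\sum_{\xi\in\ft}K_\xi .$$
Clearly $K\subset\ker\kappa$. Over $\Q$, Kirwan \cite{K} proved that $\kappa$ is onto, and Tolman and Weitsman \cite{TW} proved that $\ker\kappa=K$. How much of the second theorem survives over the integers?

The argument of \cite{TW} needs certain Euler classes not to be zero divisors, and over $\Z$ they can be. For $r>1$, its integral version is therefore given there only for actions which are quasi-free on all of $M$. The rational theorem was refined by Goldin \cite{G} and by Jeffrey, Mare and Woolf \cite{JMW}, and Harada and Landweber \cite{HL} proved an analogue in $K$-theory. For nonabelian groups, rational descriptions of the kernel appear in \cite{ES,Br,JMW}. Integral surjectivity for toric orbifolds is discussed in \cite{GHK}. The closest recent work is that of Pomerleano and Teleman \cite{PT}. Using Morava $K$-theory, they prove for compact connected groups that $\kappa$ is split surjective once the orders of the stabilizers on $Z$ are inverted. Their theorems do not describe the kernel.

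To state our result, let $d$ be the least integer such that $\pi_0(T_m)$ is generated by $d$ elements for every stabilizer $T_m$ of a point $m$ in some neighborhood of $Z$. At a regular value, $d=0$ means that $T$ acts freely on $Z$, and $d\le1$ means that the stabilizers on $Z$ are cyclic. Choose a complete fan of pointed cones in $\ft$ such that $F\cap M_\xi$ is constant as $\xi$ ranges over each relatively open cone $\sigma$. We will see that $K_\xi$ is then constant on $\sigma$ too; call it $K_\sigma$.

\begin{Theorem}\label{main}
Take integer coefficients. The value $0$ need not be regular.
\begin{enumerate}
\item If $d\le1$, or if $d\le2$ and $H^*(F;\Z)$ is torsion-free, then
$$\ker\kappa=K.$$
\item If $d=0$, or if $d\le1$ and $H^*(F;\Z)$ is torsion-free, then $\kappa$ is also onto, and there is an exact sequence
$$0\to H_T^*(M)\to\bigoplus_{\dim\sigma=1}\frac{H_T^*(M)}{K_\sigma}\to\cdots\to
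\bigoplus_{\dim\sigma=r}\frac{H_T^*(M)}{K_\sigma}\to H_T^*(Z)\to0 .$$
The last map is a signed sum of the maps induced by $\kappa$, and the others are signed sums of projections.
\end{enumerate}
\end{Theorem}

Over $\Q$ both parts hold for every action. To our knowledge the exact sequence is new even there.

Now let a compact Lie group $G$ act on $M$ with an equivariant moment map $\mu$. For $0\ne\xi\in\fg$, let $G_\xi$ be the stabilizer of $\xi$, and let $K'_\xi\subset H^*_{G_\xi}(M)$ be the ideal of classes which vanish on $\{\mu^\xi>0\}$. Let $\Ind_\xi:H^*_{G_\xi}(M)\to H^*_G(M)$ be integration over the fiber $G/G_\xi$.

\begin{Theorem}\label{nonab}
Assume that $0$ is a regular value of $\mu$, and that no stabilizer of a point of $\mu^{-1}(0)$ contains $(\Z/p)^2$ for any prime $p$. Then the kernel of $\kappa:H_G^*(M;\Z)\to H_G^*(\mu^{-1}(0);\Z)$ is $\sum_{\xi\neq0}\Ind_\xi K'_\xi$.
\end{Theorem}

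Finitely many $\xi$ suffice here; they are specified in the proof. One might hope to drop the hypothesis on the stabilizers altogether. This is impossible, and none of the four bounds on $d$ in Theorem~\ref{main} can be raised.

\begin{Theorem}\label{sharp}
For every prime $p$, each of the following occurs over $\Z$ for some action of a torus of rank $d$ such that $0$ is a regular value and all stabilizers on $Z$ are $(\Z/p)^d$.
\begin{enumerate}
\item $d=2$ and $\ker\kappa\ne K$.
\item $d=3$, $H^*(F;\Z)$ is torsion-free, and $\ker\kappa\neq K$.
\item $d=1$ and $\kappa$ is not onto.
\item $d=2$, $H^*(F;\Z)$ is torsion-free, and $\kappa$ is not onto.
\end{enumerate}
\end{Theorem}

Part (4) is the example given for $p=2$ in \cite{PT}.

Our proofs do not use the function $\|\phi\|^2$. Instead we assemble all the sets $M_\xi$ into one sheaf on $\ft$, which is essentially the Fourier--Sato transform \cite{KS} of the direct image of the constant sheaf under $\phi$. Its cellular complex has terms of large depth, while the stabilizers bound the support of its cohomology. The acyclicity argument of Peskine and Szpiro \cite{PS} then applies. Depth has long been used in this way for the filtration by orbit dimension; see \cite{AFP} and the references there. Our complex is also related in spirit to the one which Orlik \cite{O} builds from the Tits building for period domains.

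Section 2 proves the perfection lemma which replaces the usual Euler class argument. Section 3 treats the circle, Section 4 constructs the complex, and Section 5 proves Theorem~\ref{main}. Theorem~\ref{nonab} is proved in Section 6 and Theorem~\ref{sharp} in Section 7.

Throughout, the coefficient ring $\Lambda$ is $\Z/n$ or a subring of $\Q$, and we use sheaf cohomology. In any finite range of degrees, $H_G^*(X)$ is the cohomology of an \emph{approximation} $X\times_GE$, where $E$ is a highly connected compact free $G$-manifold. So proper base change and the Leray spectral sequence apply equivariantly.

\section{The key lemma}

Frankel \cite{F} deduced the perfection of moment maps over a field from the Smith--Floyd inequality. We need that inequality over $\Z/p^l$. For Hamiltonian torus actions the resulting perfection also follows from \cite{BP,PT}, and a similar count on approximations appears in \cite{PT}. The proof below is elementary.

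\begin{Lemma}\label{smith}
Let $S^1$ act smoothly on a compact manifold $X$, and let $b(X)$ be the length of $H^*(X;\Z/p^l)$. Then $b(X^{S^1})\le b(X)$.
\end{Lemma}

\begin{proof}
We use induction on the least $\nu\ge0$ such that no finite stabilizer has order divisible by $p^\nu$. If $\nu=0$, the action is trivial. Otherwise put $Y=X^{\Z/p}$, and let
$$X_n=X\times_{S^1}S^{2n-1},\qquad Y_n=Y\times_{S^1}S^{2n-1}.$$
Since $X_n$ fibers over $\CP^{n-1}$, we have $b(X_n)\le n\,b(X)$.

The space $X$ is obtained from $Y$ by attaching finitely many equivariant cells $S^1/(\Z/m)\times D^j$ with $p\nmid m$. Each contributes a lens space $S^{2n-1}/(\Z/m)$, whose cohomology has length $2l$. Hence $b(X_n,Y_n)\le c$, with $c$ independent of $n$.

The circle $S^1/(\Z/p)$ acts on $Y_n$ through $Y$, with a smaller value of $\nu$ and with fixed set $X^{S^1}\times\CP^{n-1}$. By induction,
$$n\,b(X^{S^1})\le b(Y_n)\le n\,b(X)+c .$$
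Now let $n\to\infty$.
\end{proof}

\begin{Lemma}\label{key}
Let $S^1$ act on a compact manifold $X$, and let $f$ be an invariant Morse--Bott function with critical set $X^{S^1}$. If $X^-\subset X^+$ are regular sublevel sets of $f$, then for every $\Lambda$ the sequence
$$0\to H^*(X^+,X^-)\to H^*(X^+)\to H^*(X^-)\to0$$
is exact.
\end{Lemma}

\begin{proof}
The action orients the negative normal bundles. For $\Lambda=\Z/p^l$, the long exact sequences of consecutive sublevel sets therefore give $b(X)\le b(X^{S^1})$, with equality only if all connecting maps vanish. Equality holds by Lemma~\ref{smith}, and this settles $\Lambda=\Z/n$. Over $\Z$, a class in the image of a connecting map is then divisible by every $n$. It lies in a finitely generated group, so it is zero. Subrings of $\Q$ follow by localization.
\end{proof}

\section{The simplest case: circle actions}

If $r=1$, then $M=M_1\cup M_{-1}$ and $Z=M_1\cap M_{-1}$. As observed in \cite{TW}, the kernel can be read off from the Mayer--Vietoris sequence
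$$H_T^*(M)\to H_T^*(M_1)\oplus H_T^*(M_{-1})\to H_T^*(Z).$$
Indeed, if $\alpha|_Z=0$, then $(\alpha|_{M_1},0)$ is the image of a class $\alpha'$, and $\alpha=\alpha'+(\alpha-\alpha')\in K_{-1}+K_1$. No hypothesis is needed, in agreement with the fact that $d\le1$.

The first three summands above correspond to the three cones $\{0\}$, $\R_{>0}$, $\R_{<0}$ in the line. In higher rank we use a fan in the same way. The long exact sequence then becomes a spectral sequence, and we must control its differentials.

\section{Torus actions and half-spaces}

Let $R=H^*(BT)=\Lambda[x_1,\dots,x_r]$.

\begin{Lemma}\label{half}
The ideal $K_\xi$ depends only on the set $F\cap M_\xi$, and $H_T^*(M_\xi)=H_T^*(M)/K_\xi$. This module has a finite filtration whose quotients are shifts of the modules $H^*(F')\otimes_\Lambda R$, where $F'$ runs over the components of $F\cap M_\xi$.
\end{Lemma}

\begin{proof}
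Every critical component of $\phi^\xi$ is a compact Hamiltonian $T$-manifold, so it meets $F$. Thus $c$ is a regular value of $\phi^\xi$ unless $(\xi,c)$ lies on one of the hyperplanes $c=\phi^\xi(F')$ in $\ft\times\R$. As $(\xi,c)$ varies in a chamber of this arrangement, the set $\{\phi^\xi\le c\}$ moves by an equivariant isotopy.

For small $\epsilon>0$, the inclusion $M_\xi\subset\{\phi^\xi\le\epsilon\}$ induces an isomorphism in equivariant cohomology, and the chamber containing $(\xi,\epsilon)$ is determined by $F\cap M_\xi$. This proves the first claim. It also lets us replace $M_\xi$ by a regular sublevel set of a generic component $f$ of $\phi$.

Choose a circle in $T$ with fixed set $F$. It acts on each approximation $M\times_TE$ with fixed set $F\times_TE$, which is the critical set of $f$. Lemma~\ref{key} and the Thom isomorphism give the remaining claims.
\end{proof}

Now put
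$$W=\{(m,\xi)\in M\times\ft\mid \phi^\xi(m)\le0\}.$$
The projection $W\to\ft$ is proper. Its equivariant Leray sheaf $\cQ=\bigoplus_q\cQ^q$ has stalks $H_T^*(M_\xi)$. By Lemma~\ref{half}, $\cQ$ is the quotient of the constant sheaf $H_T^*(M)$ by a subsheaf $\cK$ with stalks $K_\xi$, and both are constant on each cone of the fan. In particular $K_\tau\subset K_\sigma$ when $\tau$ is a face of $\sigma$.

After orienting the cones, we can compute $H_c^*(\ft;\cQ)$ from the cellular complex $D=D(M)$ of graded $R$-modules
$$D^k=\bigoplus_{\dim\sigma=k}H_T^*(M)/K_\sigma,\qquad 0\le k\le r .$$
Its differential is the sum of the projections, multiplied by incidence numbers.

\begin{Proposition}\label{ss}
There is a spectral sequence
$$E_2^{k,q}=H^k(D)^q\ \Longrightarrow\ H_T^{k+q-r}(Z).$$
Moreover $H^r(D)=H_T^*(M)/K$, and the edge map $H^r(D)\to H_T^*(Z)$ is induced by $\kappa$.
\end{Proposition}

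\begin{proof}
We take the Leray spectral sequence of $W\to\ft$ with compact supports. Over a point of $M\smallsetminus Z$, the fiber of $W\to M$ is a closed half-space, which has no compactly supported cohomology. Hence
$$H^*_{T,c}(W)=H^*_{T,c}(Z\times\ft)=H_T^{*-r}(Z).$$
Next, $H^r_c(\ft;\cQ)$ is the cokernel of $H_c^r(\ft;\cK)\to H_c^r(\ft;H_T^*(M))=H_T^*(M)$. The image of this map is $\sum_{\dim\sigma=r}K_\sigma=K$. The last claim follows from naturality for the inclusions $Z\times\ft\subset W\subset M\times\ft$.
\end{proof}

\begin{Lemma}\label{empty}
If $M$ is connected and $0\notin\phi(M)$, then $D$ is exact.
\end{Lemma}

\begin{proof}
By the convexity theorem \cite{A,GS}, there is an $\eta$ with $\phi^\eta>0$ on $M$. Along a line $\xi+t\eta$, the set $F\cap M_{\xi+t\eta}$ decreases as $t$ grows. It is constant on intervals $(-\infty,t_1],(t_1,t_2],\dots,(t_{n-1},t_n]$ and empty for $t>t_n$. So $\cQ$ is constant on these intervals and zero beyond them. A constant sheaf on a half-open interval has no compactly supported cohomology. Thus the derived direct image of $\cQ$ with proper supports under $\ft\to\ft/\R\eta$ vanishes.
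\end{proof}

\section{The main theorem}

We prove Theorem~\ref{main} for all $\Lambda$ at once. Let $d_\Lambda$ be the largest $a\geq 0$ such that $(\Z/p)^a\subset\pi_0(T_m)$ for points $m$ arbitrarily near $Z$ and some prime $p$ which is not invertible in $\Lambda$. We set $d_\Q=0$, and note that $d_\Z=d$. Put
$$e=\begin{cases}\max(d_\Lambda-1,0)&\text{if $\Lambda\subset\Q$ and $H^*(F;\Lambda)$ is torsion-free,}\\ d_\Lambda&\text{otherwise.}\end{cases}$$

We first recall the localization theorem. Given a prime ideal $\fp\subset R$, let $A\subset T$ be the common kernel of the characters $\chi$ with $c_1(\chi)\in\fp$. The character group of $A$ embeds in the domain $R/\fp$. So $A$ is a torus of some dimension $a$ if $R/\fp$ has characteristic zero, and $A\cong(\Z/p)^a$ if it has characteristic $p$. In both cases we can choose the basis of the character lattice so that
\begin{equation}\label{coords}
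x_1,\dots,x_{r-a}\in\fp .
\end{equation}
If $A$ does not fix a point, then some $c_1(\chi)\notin\fp$ vanishes on the orbit of that point. The localization theorem \cite{Q,AP} therefore says that
$$H_T^*(X)_\fp\cong H_T^*(X^A)_\fp$$
for every compact $T$-space $X$ with finitely many orbit types.

\begin{Proposition}\label{vanish}
$H^k(D)=0$ for $k<r-e$.
\end{Proposition}

\begin{proof}
Let $k$ be the least index with $H^k(D)\ne0$. Choose an associated prime $\fp$ of this finitely generated module, and let $A$ be as above. Using the same fan for each component $N$ of $M^A$, we have
$$D(M)_\fp\cong\bigoplus_N D(N)_\fp .$$
So for some $N$, the complex $D(N)_\fp$ is exact in degrees below $k$, and the maximal ideal of $R_\fp$ is associated to its $k$-th cohomology. By Lemma~\ref{empty}, $N$ meets $Z$.

Let $T_N$ be the kernel of the action on $N$, and let $s=\dim T_N$. This group contains $A$. It is the stabilizer of a dense set of points of $N$, and hence of points arbitrarily near $Z$. Since $T_N\cong(S^1)^s\times\pi_0(T_N)$, we get
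\begin{equation}\label{rank}
a\le s\ \text{ in characteristic $0$},\qquad a\le s+d_\Lambda\ \text{ in characteristic $p$}.
\end{equation}

For $\xi\in\Lie(T_N)$, the function $\phi^\xi$ is constant on $N$, and the constant is zero because $N$ meets $Z$. So the sheaf $\cQ$ of $N$ is pulled back from $\ft/\Lie(T_N)$. Taking the preimages of the cones of a suitable fan there as cells, we can compute $H^*(D(N))$ from a complex $\bar D^s\to\cdots\to\bar D^r$ which starts in degree $s$. Its terms are sums of modules $H_T^*(N_\xi)$.

By Lemma~\ref{half}, the sequence \eqref{coords} is regular on these modules. Thus every $\bar D^j_\fp$ has depth at least $c=r-a$. Suppose that $\Lambda\subset\Q$, that $H^*(F;\Lambda)$ is torsion-free, and that $R/\fp$ has characteristic $p$. Then we can add $p$ to the sequence and take $c=r-a+1$.

The cokernel of $\bar D^{k-1}_\fp\to\bar D^k_\fp$ has the resolution
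$$0\to\bar D^s_\fp\to\cdots\to\bar D^k_\fp ,$$
so its depth is at least $c-(k-s)$. But it contains the $k$-th cohomology, so its depth is zero. Hence $k\ge s+c$, and \eqref{rank} gives $k\ge r-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $e\le1$, the spectral sequence of Proposition~\ref{ss} lies in columns $r-1$ and $r$, so it degenerates. The edge map is then injective, which says that $\ker\kappa=K$. If $e=0$, only column $r$ is nonzero. Then $D$ is exact below degree $r$, and $H^r(D)\cong H_T^*(Z)$.
\end{proof}

\begin{Remark}[{\bf Further consequences}]
When $e\le1$, the same argument identifies the cokernel of $\kappa$ with $H^{r-1}(D)$, shifted by one degree.

If $H^*(F;\Z)$ is torsion-free and lies in even degrees, as for isolated fixed points, then the differential on $E_2$ vanishes by parity. In that case $\ker\kappa=K$ holds for $d\le3$. We do not know whether this last bound is sharp.
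\end{Remark}

\begin{Remark}[{\bf Fixed point data}]\label{fixed}
Suppose that $\Lambda\subset\Q$ and that $H^*(F;\Lambda)$ is torsion-free. By Lemma~\ref{half}, each $H_T^*(M_\xi)$ is a free $R$-module, so the sequence in Theorem~\ref{main}(2) is a free resolution. Rational injectivity \cite{K} also shows that $H_T^*(M_\xi)$ injects into $H_T^*(F\cap M_\xi)$. Thus $K_\xi$ consists of the classes which vanish on $F\cap M_\xi$, which is how it is defined in \cite{TW}. In the presence of torsion that definition gives the wrong answer; see Remark~\ref{notfixed}.
\end{Remark}

\section{Extending to nonabelian groups}

Two new difficulties arise for a general compact group $G$. First, equivariant cohomology mod $p$ can have small depth. We meet this by dualizing the complex, so that only central tori matter. Second, a moment map which omits $0$ need not take values in a half-space. We will prove the analogue of Lemma~\ref{empty} by induction on the dimension. The induction passes to centralizers $G^A$, so we do not assume that $G$ is connected.

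Hamiltonian manifolds are always compact. We define $Z$, $M_\xi$ and $W\subset M\times\fg$ as before, using $\mu$. Until the last step, $\Lambda=\Z/p^l$.

Let $\bD_G$ be the equivariant derived category of a point \cite{BL}. A finite-dimensional locally compact $G$-space $X$ gives an object $\ob X=R\Gamma_c(X)$ of $\bD_G$. Its equivariant Borel--Moore homology is $h^G(X)=\Hom^*(\ob X,\Lambda)$. We suppress shifts of degree. If $Y$ is a compact manifold with an invariant orientation, Poincar\'e duality gives
$$\Hom^*(\ob X,\ob Y)=h^G(X\times Y),$$
and $h^G(X)=H_G^*(Y,Y\smallsetminus X)$ when $X$ is closed in $Y$. Also $h^G(G\times_LX)=h^L(X)$ when $G/L$ has an invariant orientation, as adjoint orbits do.

Fix an embedding $G\subset U=U(n)$. In this section $R=H^*(BU)$, and depth refers to its maximal graded ideal. Part (2) of the next lemma is a form of Duflot's theorem \cite{D}.

\begin{Lemma}\label{split}
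Let $S$ be a central torus in a closed subgroup $L\subset G$.
\begin{enumerate}
\item Let $M$ be a Hamiltonian $L$-manifold, and let $\xi\in\Lie(S)$. Then $\ob{M_\xi}\in\bD_L$ is a direct sum of shifts of objects $\ob B$, where each $B$ is an invariant union of components of $M^S$. With $\xi=0$, this applies to $\ob M$.
\item If $S$ acts trivially on a compact $L$-manifold $B$, then $H_L^*(B)$ is a finitely generated $R$-module of depth at least $\dim S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) As in Lemma~\ref{half}, replace $M_\xi$ by a regular sublevel set of $f=\mu^{\xi'}$, with $\xi'\in\Lie(S)$ generic. For consecutive sublevel sets, the Thom isomorphism gives a triangle
$$P\to\ob{X^+}\to\ob{X^-}\xrightarrow{\ \delta\ }P[1],$$
where $P$ is a sum of shifts of objects $\ob B$. We must show that $\delta=0$. Each component of $\delta$ lies in the kernel of a map $h^L(X^-\times B)\to h^L(X^+\times B)$. So it suffices to show that
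$$h^L(X^-\times B)=H_L^*\big(M\times B,(M\smallsetminus X^-)\times B\big)\to H_L^*(M\times B)$$
is injective. This is Lemma~\ref{key} for the function $-f$ on $(M\times B)\times_LE$. The circle we use is one in $S$ with fixed set $M^S$; being central, it acts on the approximation through $M$.

(2) For finite generation, see \cite{Q}. The centralizer $U^S$ is a product of unitary groups containing $L$, and a maximal torus $\bT\subset U^S$ contains $S$. By the Leray--Hirsch theorem,
$$H_L^*(B\times U^S/\bT)=H^*_{\bT}(U^S\times_LB)$$
is a finite sum of shifted copies of $H_L^*(B)$. Since $S$ acts trivially on $U^S\times_LB$ and $\bT\cong S\times\bT/S$, the right side is a polynomial ring in $\dim S$ variables over $H^*_{\bT/S}(U^S\times_LB)$. Its depth over $H^*(B\bT)$ is thus at least $\dim S$. Depth is unchanged by the finite extension $R\subset H^*(B\bT)$.
\end{proof}

In place of a fan, we use a finite partition of $\fg$ into pieces $G\sigma$, where each $\sigma$ is a relatively open convex polyhedral cone and one of them is $\{0\}$. Call the partition \emph{adapted} to $M$ if the following hold.
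\begin{enumerate}
\item[(a)] All points of $\sigma$ have the same stabilizer $G_\sigma$, and $G/G_\sigma\times\sigma\to G\sigma$ is a homeomorphism. Then $\sigma$ generates a central torus $S_\sigma\subset G_\sigma$, of dimension at least $\dim\sigma$.
\item[(b)] The frontier of $G\sigma$ lies in pieces $G\tau$ with $\dim\tau<\dim\sigma$.
\item[(c)] On each component of $M^{S_\sigma}$, the sign of $\mu^\xi$ is independent of $\xi\in\sigma$.
\end{enumerate}

To construct one, let $T\subset G$ be a maximal torus. Take a finite $N_G(T)$-invariant arrangement in $\ft$ which contains the root hyperplanes and the hyperplanes annihilated by points of $\mu(M^T)$. Enlarge it until $\{0\}$ and the fixed subspace of each element of $N_G(T)$ are intersections of its members. Then choose one face from each orbit.

For a finite subgroup $A\subset G$, an adapted partition induces a partition of $\fg^A$ adapted to the Hamiltonian $G^A$-manifold $M^A$. This is because $(G/G_\sigma)^A$ is a finite union of $G^A$-orbits. The space $W$ of the pair $(G^A,M^A)$ is $W^A$, and its zero level is $Z^A$.

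Let $W_j$ be the part of $W$ over the pieces with $\dim\sigma\le j$. The boundary maps make the objects $\cD^j=\ob{W_j\smallsetminus W_{j-1}}[j]$ into a finite complex $\cD^\bullet$ in $\bD_G$. By (c) and the isotopy argument of Lemma~\ref{half}, the sets $M_\xi$ form a cohomologically constant family over $\sigma$. Hence
\begin{equation}\label{terms}
\cD^j\cong\bigoplus_{\dim\sigma=j}\ob{G\times_{G_\sigma}M_\xi},\qquad\text{for any choice of }\xi\in\sigma .
\end{equation}

Let $P\in\bD_G$ be perfect as a complex of $\Lambda$-modules, as each $\cD^j$ is, and let $P^\vee$ be its dual. The proper map $W\to\fg/G$ has an equivariant Leray sheaf $\cQ_P$ with coefficients in $P$, whose stalks are $H^*_{G_\xi}(M_\xi;P)$. It is constant on the cells $\sigma$, and $\Hom^*(P^\vee,\cD^\bullet)$ is the cellular complex computing $H_c^*(\fg/G;\cQ_P)$.

A finite complex $\cD^\bullet$ is contractible as soon as all the complexes $\Hom^*(\cD^j,\cD^\bullet)$ are exact, or all the complexes $\Hom^*(\cD^\bullet,\cD^j)$ are exact: one builds the homotopy one term at a time. So $\cD^\bullet$ is contractible if and only if $H_c^*(\fg/G;\cQ_P)=0$ for all $P$. This condition does not involve the partition. When it holds, we call the pair $(G,M)$ \emph{null}.

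\begin{Proposition}\label{acyc}
Let $e\geq0$, and assume that $(G^A,M^A)$ is null for every subgroup $A\cong(\Z/p)^a$ of $G$ with $a>e$. Then for every Hamiltonian $G$-manifold $Y$, the complex $C_\bullet=\Hom^*(\cD^\bullet,\ob Y)$ has $H_j(C_\bullet)=0$ for $j>e$.
\end{Proposition}

\begin{proof}
By \eqref{terms}, $C_j$ is the sum of the modules $h^{G_\sigma}(M_\xi\times Y)$ with $\dim\sigma=j$. Applying Lemma~\ref{split}(1) to both factors, we split these into modules $H^*_{G_\sigma}(B\times B')$, with $S_\sigma$ acting trivially on $B\times B'$. By Lemma~\ref{split}(2), $C_j$ has depth at least $j$.

We claim that $H_*(C_\bullet)$ has Krull dimension at most $e$. Let $\bT\subset U$ be a maximal torus. The ring $R'=H^*(B\bT)$ is finite and free over $R$, and for a $G$-space $X$ we have
$$h^G(X)\otimes_RR'=h^G(X\times U/\bT).$$
This is the $\bT$-equivariant Borel--Moore homology of $U\times_GX$, with coefficients in the orientation sheaf of $U/G$.

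Let $\fp\subset R'$ be a prime with $\dim R'/\fp>e$. By \eqref{coords}, the associated group $A\subset\bT$ is elementary abelian of rank greater than $e$. The localization theorem holds equally in Borel--Moore homology, since the cohomology of the complement of the fixed set localizes to zero and its homology is a module over that ring. So after localizing at $\fp$ we may replace $U\times_GX$ by
$$(U\times_GX)^A=\coprod_i U^Au_i\times_{G^{A_i}}X^{A_i},\qquad A_i=u_i^{-1}Au_i\subset G .$$
Here the points $u_iG$ represent the finitely many $U^A$-orbits in $(U/G)^A$. The $i$-th term contributes the $G^{A_i}$-equivariant Borel--Moore homology of $(\bT\backslash U^Au_i)\times X^{A_i}$, with twisted coefficients. This is an additive functor of $\ob{X^{A_i}}\in\bD_{G^{A_i}}$.

Now take $X=(W_j\smallsetminus W_{j-1})\times Y$. We find that $(C_\bullet\otimes_RR')_\fp$ is obtained by applying additive functors to the complexes $\cD^\bullet$ of the pairs $(G^{A_i},M^{A_i})$. These are contractible by hypothesis, which proves the claim.

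Finally, let $j$ be the largest index with $H_j(C_\bullet)\neq0$. The module $C_j/\partial C_{j+1}$ is resolved by $C_j,C_{j+1},\dots$, so it has depth at least $j$. Its nonzero submodule $H_j(C_\bullet)$ then has dimension at least $j$. Hence $j\le e$.
\end{proof}

\begin{Proposition}\label{null}
If $0\notin\mu(M)$, then $(G,M)$ is null.
\end{Proposition}

\begin{proof}
We use induction on $\dim M$, for all groups at once. Let $G_1$ be the stabilizer of a component $M_1$. The summand of $\cQ_P$ coming from $GM_1$ is the direct image of the sheaf of $(G_1,M_1)$ under the finite map $\fg/G_1\to\fg/G$. So we may assume that $M$ is connected.

Suppose first that the action is effective. For each nontrivial $A$ we have $\dim M^A<\dim M$ and $Z^A=\emptyset$. So Proposition~\ref{acyc} applies with $e=0$. The spectral sequence of the filtration $W_j\times Y$ then degenerates, and gives $H_0(C_\bullet)=h^G(W\times Y)$. This group vanishes, since $W\to M$ is a bundle of closed half-spaces. Thus $\Hom^*(\cD^\bullet,\ob Y)$ is exact for every Hamiltonian $Y$.

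By \eqref{terms} and Lemma~\ref{split}(1), each $\cD^j$ is a sum of shifts of objects $\ob{G\times_{G_\sigma}B}$. The manifold $G\times_{G_\sigma}B$ is Hamiltonian: it is a symplectic submanifold of $G/G_\sigma\times M$ once the symplectic form on the adjoint orbit is scaled by a large constant. Hence $\Hom^*(\cD^\bullet,\cD^j)$ is exact for all $j$, and $(G,M)$ is null.

In general, let $J$ be the kernel of the action, and choose an invariant decomposition $\fg=\fj\oplus\fg'$. The component of $\mu$ in $\fj^*$ is a $G$-invariant constant.

If this constant is nonzero, there is a $G$-invariant $\eta\in\fj$ with $\mu^\eta\equiv1$. Along a line $\xi+t\eta$ the stabilizer is constant, and $M_{\xi+t\eta}=\{\mu^\xi\le-t\}$. So $\cQ_P$ is constant on half-open intervals and eventually zero, as in Lemma~\ref{empty}. Projecting along $\eta$, we get $H_c^*(\fg/G;\cQ_P)=0$.

If the constant is zero, consider the projection $\fg/G\to\fj/G$. Its fiber over $\zeta\in\fj$ is $\fg'/G_\zeta$. The group $\bar G=G_\zeta/(G_\zeta\cap J)$ has Lie algebra $\fg'$, and it acts effectively on $M$ with moment map $\mu$. By the effective case, the complex $\cD^\bullet$ of $(\bar G,M)$ is contractible. So is its pullback to $\bD_{G_\zeta}$. Applying $\Hom^*(P^\vee,\cdot)$ to this pullback gives the cellular complex of the restriction of $\cQ_P$ to the fiber. Thus $\cQ_P$ has no compactly supported cohomology on any fiber, and $H_c^*(\fg/G;\cQ_P)=0$.
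\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonab}]
Since $0$ is regular, $Z$ has an invariant tubular neighborhood $V$ in which $\mu$ is the projection to a ball in $\fg^*$. So $Z$ can be pushed $G_\xi$-equivariantly into $\{\mu^\xi>0\}$. Hence $K'_\xi$ vanishes on $Z$, and so does $\Ind_\xi K'_\xi$.

For the converse, fix an adapted partition, and take $\Lambda=\Z/p^l$. If $A\cong(\Z/p)^a$ with $a\ge2$, then $Z^A$ is empty by hypothesis. By Propositions~\ref{null} and~\ref{acyc}, the complex $C_\bullet=\Hom^*(\cD^\bullet,\Lambda)$ has $H_j(C_\bullet)=0$ for $j\ge2$. The spectral sequence of the filtration $W_j$ therefore shows that the kernel of
$$H_G^*(M)=h^G(W_0)\to h^G(W)$$
is $\partial C_1$. Choose one $\xi$ on each one-dimensional cone of the partition. On the corresponding summand of $C_1$, the boundary map is the push-forward along $G\times_{G_\xi}M_\xi\to M$. Thus $\partial C_1$ is the image of
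$$\Phi:\bigoplus_\xi H^*_{G_\xi}(M,M\smallsetminus M_\xi)\to H_G^*(M),$$
which is $\sum_\xi\Ind_\xi K'_\xi$.

A class $\alpha\in\ker\kappa$ vanishes on $V$, so it comes from $h^G(M\smallsetminus V)$. Identify $\fg^*$ with $\fg$ invariantly. The inclusion $M\smallsetminus V\to W_0$ extends to a proper equivariant map
$$(M\smallsetminus V)\times[0,\infty)\to W,\qquad(m,t)\mapsto(m,-t\mu(m)),$$
whose source has no Borel--Moore homology. So $\alpha$ dies in $h^G(W)$, and lies in the image of $\Phi$.

Now let $\alpha\in\ker\kappa$ be an integral class. For each $l$, the equation $\Phi(\beta)=\alpha$ has a finite, nonempty set of solutions with coefficients in $\Z/p^l$. Passing to the inverse limit, we get a $p$-adic solution. Thus $\alpha$ vanishes in $(\operatorname{coker}\Phi)\otimes\Z_p$ for every $p$. Since $\operatorname{coker}\Phi$ is finitely generated in each degree, $\alpha$ lies in the image of $\Phi$.
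\end{proof}

\begin{Remark}
The proof treats each prime separately. So the conclusion holds over $\Z/p^l$ and $\Z_{(p)}$ for any one prime $p$ which satisfies the hypothesis, and it always holds over $\Q$. We have not treated singular levels for nonabelian groups.
\end{Remark}

\section{Examples: the hypotheses are sharp}

In this section coefficients are integers, and a bar denotes reduction mod $p$.

Let $L_1,\dots,L_r$ be Hermitian line bundles on a compact connected symplectic manifold $X$, and put $a_i=c_1(L_i)$. Let $M$ be the fiber product over $X$ of the sphere bundles $\mathbb P(L_i\oplus\C)$, and let the $i$-th circle of $T$ act on $L_i$ with weight $p$. Minimal coupling makes this action Hamiltonian. We can arrange that $\phi(M)$ is a cube centered at $0$, and that $Z$ is the fiber product of the unit circle bundles. Then every stabilizer on $Z$ is $(\Z/p)^r$, and $F$ consists of $2^r$ copies of $X$.

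Let $I\subset H_T^*(X)=H^*(X)[x_1,\dots,x_r]$ be the ideal generated by the equivariant Euler classes $a_i+px_i$. These classes vanish on $Z$.

\begin{Lemma}\label{test}
Let $a_r=0$. Suppose that $v\in H^*(X)$ does not lie in the ideal $(p,a_1,\dots,a_{r-1})$, and that $\bar v$ vanishes in $H_T^*(Z;\Z/p)$. Then the pullback of $x_rv$ to $M$ lies in $\ker\kappa$ but not in $K$.
\end{Lemma}

\begin{proof}
In $H_T^*(Z)$, the class $v$ is divisible by $p$ and $px_r=0$. Hence $x_rv$ vanishes there.

As an algebra over $H_T^*(X)$, the ring $H_T^*(M)$ is generated by the classes $u_i$ dual to the zero sections. On each fixed component, $u_i$ restricts to $0$ or to $a_i+px_i$. So restriction to a fixed component, followed by reduction mod $I$, gives a map
$$\rho:H_T^*(M)\to H_T^*(X)/I$$
which does not depend on the component. Each $M_\xi$ contains a fixed component, so $\rho(K)=0$. But $x_rv\notin I$, since $I$ lies in the ideal generated by $p,a_1,\dots,a_{r-1}$.
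\end{proof}

Totaro \cite{To} multiplies by a class from $B(\Z/2)$ in a similar way, to produce cycles which vanish in cohomology.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) Let $r=2$, and let $X$ be a smooth projective surface with fundamental group $\Z/p$ \cite{S}. Let $a_1$ generate the torsion subgroup $\Z/p$ of $H^2(X)$, and let $v$ generate $H^4(X)$. Since $a_1H^2(X)=0$, we have $v\notin(p,a_1)$. But $\bar a_1\ne0$, so by Poincar\'e duality mod $p$ the class $\bar v$ is a multiple of $\bar a_1$. As $\bar a_1$ vanishes on $Z$, so does $\bar v$, and Lemma~\ref{test} applies.

(2) Let $r=3$. Let $Y$ be the quotient of $(\R/\Z)^4\times\R$ by
$$(y_1,z_1,y_2,z_2,t+1)\sim(y_1,z_1+y_1,y_2,z_2+y_2,t).$$
Let $X=Y\times(\R/\Z)^3$, with coordinates $s_0,s_1,s_2$ on the second factor. The forms $\zeta_i=dz_i+t\,dy_i$ descend to $Y$ and satisfy $d\zeta_i=dt\,dy_i$. The form
$$dy_1\,\zeta_1+dy_2\,\zeta_2+dt\,ds_0+ds_1\,ds_2$$
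is symplectic on $X$.

Let $\psi$ be the monodromy of $Y$. The image of $\psi^*-1$ in the cohomology of the fiber is a direct summand. This is clear in odd degrees, and in degree two the image is spanned by $dy_1dy_2$ and $dz_1dy_2+dy_1dz_2$. By the Wang sequence, $H^*(X)$ is torsion-free, and hence so is $H^*(F)$.

Put $a_i=[dy_i\,ds_i]$ for $i=1,2$, and $b=[dt]$. Then $a_ib=0$, since $d(\zeta_i\,ds_i)=dt\,dy_i\,ds_i$. Let $v$ be an element of the integral Massey product $\langle a_1,b,a_2\rangle$. Up to sign, and modulo the ideal $(a_1,a_2)$ in real cohomology, it is represented by
$$\zeta_1\,ds_1\,dy_2\,ds_2-dy_1\,ds_1\,\zeta_2\,ds_2 .$$
This form has integral $\pm1$ over the torus $\tau$ with coordinates $y_1,z_2,s_1,s_2$. On the other hand, $a_2|_\tau=0$. Also $\int_\tau a_1w$ is, up to sign, the integral of $w$ over the torus with coordinates $z_2,s_2$. This is zero, because the $z_2$-circle bounds in $Y$. Hence $\int_\tau v=\pm1$, and $v\notin(p,a_1,a_2)$.

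Since $\bar a_1$ and $\bar a_2$ vanish on $Z$, the image of $\bar v$ there lies in $\langle0,\bar b,0\rangle=\{0\}$. So Lemma~\ref{test} applies.

(3) The classes $u_i$ vanish on $Z$, so the image of $\kappa$ is the image of $H_T^*(X)$. Take $r=1$ and $a_1=0$, with $X$ as in (1). Then $px_1$ is a zero divisor in $H_T^*(X)$, and the Gysin sequence shows that $H_T^*(X)\to H_T^*(Z)$ is not onto.

(4) Take $r=2$, with $X$ a point. Then $H_T^3(M)=0$, while $H_T^3(Z)=H^3(B(\Z/p)^2)=\Z/p$.
\end{proof}

\begin{Remark}
The examples in (1) and (2) can be made effective without changing $d$. Multiply $M$ by $r$ spheres of small area, rotated with weight one. The new zero level still avoids the zero and infinity sections, so $I$ still vanishes on it. For a fixed point $y$ of the new factor, every half-space contains the image of a fixed component of $M\times\{y\}$. So the proof of Lemma~\ref{test} goes through.
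\end{Remark}

\begin{Remark}\label{notfixed}
Even for free quotients, vanishing on $M_\xi$ cannot be weakened to vanishing on $F\cap M_\xi$. Let $S^1$ act on $\CP^2$ with weights $0,1,2$, and make a small blow-up at the maximum, with exceptional sphere $E$. Reduce at a level between the two fixed points on $E$. The action on this level is free, the quotient is $\CP^1$, and $\kappa[E]$ generates $H^2(\CP^1)$. The class $[E]$ restricts to $0$, $0$ and $\pm2x_1$ at the three fixed points below the level.

Now take the product with an Enriques surface, and let $w$ be its class of order two in degree two. Then $w[E]$ vanishes on every fixed component below the level, but $\kappa(w[E])\ne0$.
\end{Remark}

\begin{thebibliography}{JMW}

\bibitem[AFP]{AFP} C. Allday, M. Franz and V. Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[AP]{AP} C. Allday and V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Univ. Press, 1993.

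\bibitem[A]{A} M. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).

\bibitem[BP]{BP} S. Bai and D. Pomerleano, \emph{Equivariant formality in complex-oriented theories}, arXiv:2405.05821.

\bibitem[BL]{BL} J. Bernstein and V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Br]{Br} M. Brion, \emph{Cohomologie \'equivariante des points semi-stables}, J. Reine Angew. Math. 421 (1991).

\bibitem[D]{D} J. Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. 56 (1981).

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{On the Chow ring of a geometric quotient}, Ann. of Math. 130 (1989).

\bibitem[F]{F} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959).

\bibitem[G]{G} R. Goldin, \emph{An effective algorithm for the cohomology ring of symplectic reductions}, arXiv:math/0110022.

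\bibitem[GHK]{GHK} R. Goldin, T. Holm and A. Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. 139 (2007).

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. 67 (1982).

\bibitem[HL]{HL} M. Harada and G. Landweber, \emph{The $K$-theory of abelian symplectic quotients}, arXiv:math/0612660.

\bibitem[JMW]{JMW} L. Jeffrey, A.-L. Mare and J. Woolf, \emph{The Kirwan map, equivariant Kirwan maps, and their kernels}, arXiv:math/0211297.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[K]{K} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem[O]{O} S. Orlik, \emph{The cohomology of period domains for reductive groups over finite fields}, arXiv:math/9907100.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

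\bibitem[PT]{PT} D. Pomerleano and C. Teleman, \emph{Integral Kirwan surjectivity}, arXiv:2410.06197.

\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. 94 (1971).

\bibitem[S]{S} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958.

\bibitem[TW]{TW} S. Tolman and J. Weitsman, \emph{The cohomology rings of abelian symplectic quotients}, arXiv:math/9807173.

\bibitem[To]{To} B. Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. 10 (1997).

\end{thebibliography}

\end{document}
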